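\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\g}{{\mathfrak g}}
\newcommand{\kk}{{\mathfrak k}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\tf}{{\mathfrak t}}
\newcommand{\bb}{{\mathfrak b}}
\newcommand{\rr}{{\mathfrak r}}
\newcommand{\uu}{{\mathfrak u}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\C}{{\bf C}}
\newcommand{\R}{{\bf R}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\ph}{\varphi}
\newcommand{\lap}{\triangle}
\newcommand{\db}{\bar\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\hol}{{\rm hol}}
\newcommand{\prf}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill$\Box$\medskip}

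\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Holomorphic torsion with coefficients for Hermitian locally symmetric orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\newpage

\begin{center}
{\bf Introduction}
\end{center}

D. Fried \cite{Fr} showed that the holomorphic torsion \cite{RS} of a compact complex hyperbolic manifold can be read off from a zeta function of its closed geodesics. A. Deitmar \cite{D1}, \cite{D3} carried this over to higher rank; see \cite{D2} for an equivariant version. For a neat lattice and a flat unitary bundle he obtained a zeta function whose leading coefficient at zero is the quotient of the holomorphic torsion by the holomorphic $L^2$ torsion, times a constant which depends on multiplicities of automorphic representations.

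Coefficients in a homogeneous bundle were announced in \cite{D1} and were treated by H. Moscovici and R. Stanton \cite{MS2}. They assume that the lattice is torsion free, that the twist is unitary, that the bundle has a regular parameter, and that the group has only one class of cuspidal maximal parabolic subgroups. They also need a technical Ansatz, which by J. Frahm's appendix holds in rank one but fails for some groups. They ask whether Bismut's formula for orbital integrals \cite{Bis} leads to a zeta function which needs neither the Ansatz nor a compactification.

In this paper we answer this question and remove all of these assumptions. We further show that for acyclic coefficients the zeta function is regular at zero and the constant equals one. This is the holomorphic counterpart of Fried's conjecture on the de Rham torsion, which was proved for locally symmetric manifolds by S. Shen \cite{Sh1}, following \cite{MS1}.

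The results are as follows. Let $X=G/K$ be any Hermitian symmetric space of the noncompact type, with $G$ linear, and let $\Ga\subset G$ be any uniform lattice, possibly with torsion. Let $\tau$ be any irreducible representation of $K$ and $\ph$ any finite dimensional representation of $\Ga$, not necessarily unitary.

Write $\E(\Ga)$ for the set of nonelliptic conjugacy classes of split rank one (section \ref{orb}). Such a class $[\ga]$ has a length $l_\ga$ and an index $\ind(\ga)$, the Euler number of its space of closed geodesics divided by their multiplicity. An axis of $\ga$ ends at a fixed point in the compact dual of $X$, and there $\ga$ acts as an element $\hat\ga$ of $K_\C$. Let $J_\ga<1$ be the real Jacobian of $\ga$ at this point. For regular $\ga$ the holomorphic Lefschetz weight of the fixed point is
$$
L(\ga,\tau)=\frac{\tr\tau(\hat\ga)}{\det(1-\hat\ga^{-1}|\p_+)},
$$
and in general one differentiates numerator and denominator, see (\ref{L}). Let $\La$ be the highest weight of $\tau$ plus $\rho$. Weyl's character formula splits the weight according to the noncompact positive roots $\al$:
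$$
L(\ga,\tau)=\sum_\al L_\al(\ga)e^{-d_\al l_\ga},\qquad d_\al=\langle\La,\al\rangle/|\al|.
$$
Let $L^+(\ga,\tau)$ be the same sum with $|d_\al|$ in place of $d_\al$ and set
$$
Z(s)=\exp\Big(\sum_{[\ga]\in\E(\Ga)}\ind(\ga)\,\tr\ph(\ga)\,L^+(\ga,\tau)\,J_\ga^s\Big).
$$
Using $L$ instead of $L^+$ we get a function $Z^L(s)$, which is of the type considered in \cite{Fr} and \cite{MS2}. The two agree if $\La$ is dominant, for instance if $\tau$ is trivial. For a Riemann surface and trivial $\tau$ they equal Selberg's zeta function at $1+2s$.

Our main result, Theorem \ref{main}, says that $Z$ and $Z^L$ are meromorphic on $\C$ and that
$$
Z(s)=c\,\frac{T_\hol(X_\Ga,\tau,\ph)}{T^{(2)}_\hol(X_\Ga,\tau,\ph)}\,s^{n_0}\,(1+O(s))
$$
with explicit $n_0$ and $c>0$. If the Dolbeault Laplacians are invertible, which for unitary $\ph$ means that the Dolbeault complex is acyclic, then $n_0=0$ and $c=1$, so
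$$
Z(0)=\frac{T_\hol(X_\Ga,\tau,\ph)}{T^{(2)}_\hol(X_\Ga,\tau,\ph)}.
$$
On a manifold this case occurs only for singular $\La$, so it lies outside the setting of \cite{MS2}. The leading term of $Z^L$ differs from that of $Z$ by a local factor and by a sign. When $\La$ is not dominant we do not decide whether this sign can be negative in the acyclic case.

The proof has two parts. We first split the virtual representation $\sum_qq(-1)^{q+1}\tau\otimes\wedge^q\p_+$ into one summand for each noncompact positive root. This replaces the Ansatz. It was suggested by K. K\"ohler's computation on the compact dual \cite{Koe}, where the spectrum falls into the strings $\La+j\al$. Each summand has a Selberg zeta function as its determinant, as in the rank one theory of Bunke and Olbrich \cite{BO}. Here we use Bismut's formula in the manner of \cite{Sh1}. In the acyclic case we then have to show that the zeroes and poles of these factors cancel, and that the constants cancel too. We derive this from a $\partial\db$-lemma in the enveloping algebra.

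\bigskip

\noindent{\bf Notation}

\medskip

The group $G$ is connected, semisimple, without compact factors, and contained in its complexification. The subgroup $K$ is maximal compact, $X=G/K$ is Hermitian, and $T\subset K$ is a compact Cartan subgroup. German letters denote complex Lie algebras, and a subscript zero marks the real form. Centralizers carry a subscript, as in $G_\ga$ or $\kk_a$. All metrics and the Casimir element $\Omega$ come from the Killing form $B$, by which we also identify $\tf$ with its dual.

Write $\g=\kk\oplus\p_+\oplus\p_-$, where $\p_+$ is the holomorphic tangent space. Let $\zeta$ be the central element of $\kk$ which acts by $\pm1$ on $\p_\pm$. Choose positive roots $\Phi^+=\Phi_c^+\cup\Phi_n^+$ in $\Phi=\Phi(\tf,\g)$ such that $\Phi_n^+$ belongs to $\p_+$. Let $\rho=\rho_c+\rho_n$ be the half sums and let $W_K\subset W$ be the Weyl groups. Every root takes one of the values $0,\pm1$ on $\zeta$. Any two roots in $\Phi_n^+$ have inner product $\ge0$, and $\Phi$ has no factor $G_2$. For $I\subset\Phi_n^+$ let $\langle I\rangle$ be the sum of its elements. If $\rho$ is not a weight of $T$, exponentials are evaluated on a finite cover; the quotients we form descend to $T$.

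Throughout, $\tau$ has highest weight $\La-\rho$. For $\al\in\Phi_n^+$ we put
$$
n_\al=\langle\La,\al^\vee\rangle\in{\bf Z},\qquad d_\al=n_\al|\al|/2 .
$$
Graded spaces are regarded as virtual spaces, so that dimensions and traces are alternating sums. Brackets of graded operators are supercommutators.

\section{Determinants and torsion}

Call a continuous function $\theta$ on $(0,\infty)$ {\bf admissible} if it grows at most exponentially at infinity and has an asymptotic expansion in powers of $t^{1/2}$ at zero. For $\sigma\gg0$ we then set
$$
{\det}_\theta(\sigma)=\exp\Big(-\frac{d}{dz}\Big|_{z=0}\frac1{\Ga(z)}\int_0^\infty t^{z-1}e^{-\sigma t}\theta(t)\,dt\Big),
$$
where the integral is continued from ${\rm Re}\,z\gg0$. This turns sums into products, and $\theta(t)=e^{-\lambda t}$ gives $\lambda+\sigma$.

Let $X_\Ga=\Ga\backslash X$. Let $C^\infty(\Ga\backslash G,\ph)$ be the space of smooth $f:G\to V_\ph$ with $f(\ga g)=\ph(\ga)f(g)$. For a finite dimensional representation $\eta$ of $K$ the element
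$$
\lap=-\Omega+|\La|^2-|\rho|^2
$$
acts on $(C^\infty(\Ga\backslash G,\ph)\otimes V_\eta)^K$ as an elliptic operator $\lap_\eta$. For $\eta=\wedge^q\p_+\otimes\tau$ and unitary $\ph$ this is the Laplacian $\lap_q=2(\db\db^*+\db^*\db)$ on $(0,q)$-forms with coefficients in $\tau\otimes\ph$ (\cite{OO}, \cite{MS2} Lemma 1.1). For general $\ph$ it is the flat twist of this operator, as used by Cappell and Miller \cite{CM}, and we again write $\lap_q$.

We take the following from \cite{Mu} and \cite{Sh2}. If $\Ga$ has torsion, one passes to a torsion free normal subgroup of finite index and takes invariants; compare \cite{SY}. The spectrum of $\lap_\eta$ consists of eigenvalues $\lambda$ of finite algebraic multiplicity. The sum $\tr e^{-t\lap_\eta}=\sum e^{-t\lambda}$ converges absolutely, is admissible, and satisfies the trace formula
\begin{equation}\label{TF}
\tr e^{-t\lap_\eta}=\sum_{[\ga]}v_\ga\,\tr\ph(\ga)\,\OO_\ga(\eta,t).
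\end{equation}
Here $\OO_\ga(\eta,t)$ is the orbital integral of the trace of the heat kernel of $\lap$ on $X$, and $v_\ga=\vol(\Ga_\ga\backslash G_\ga)$. The Haar measures of $G$ and $G_\ga$ are given by the Riemannian volume of their symmetric spaces and mass one on their maximal compact subgroups.

The heat kernel on $X$ is bounded by $Ct^{-\dim X/2}e^{Ct-d(x,y)^2/Ct}$ for some $C>0$. The number of orbit points and $\|\ph(\ga)\|$ grow at most exponentially with the distance, and the displacement of nonelliptic elements is bounded below. So, with another $C$,
\begin{equation}\label{bound}
\sum_{[\ga]\ {\rm nonelliptic}}|v_\ga\tr\ph(\ga)\,\OO_\ga(\eta,t)|\le Ce^{Ct-1/(Ct)}\qquad(t>0).
\end{equation}
Let $\tr^{(2)}e^{-t\lap_\eta}$ be the contribution of the finitely many elliptic classes to (\ref{TF}). It is admissible by (\ref{bound}). The two traces define $\det(\lap_\eta+\sigma)$ and $\det^{(2)}(\lap_\eta+\sigma)$.

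After removing the finitely many terms with ${\rm Re}\,\lambda<R$, the heat trace is $O(e^{-Rt})$ at infinity. Hence $\det(\lap_\eta+\sigma)$ extends to an entire function whose zeroes are the $-\lambda$, with multiplicity. Its leading Taylor coefficient at $\sigma=0$ is the usual regularized determinant $\det'\lap_\eta$. All of this extends to virtual $\eta$. Put
$$
\eta_\tau=\sum_qq(-1)^{q+1}\wedge^q\p_+\otimes\tau .
$$
With the normalization of \cite{D1}, the {\bf holomorphic torsion} is
$$
T_\hol(X_\Ga,\tau,\ph)={\det}'\lap_{\eta_\tau}=\prod_q({\det}'\lap_q)^{q(-1)^{q+1}}.
$$
The {\bf $L^2$ torsion} is the nonzero number defined by
$$
{\det}^{(2)}(\lap_{\eta_\tau}+\sigma)\sim T^{(2)}_\hol(X_\Ga,\tau,\ph)\,\sigma^b\qquad(\sigma\downarrow0)
$$
for a suitable $b$. Its existence follows from Proposition \ref{local} below.

If $\Ga$ is torsion free, $\tr^{(2)}$ is $\dim\ph$ times the von Neumann trace. The Novikov-Shubin invariants are positive by the Plancherel theorem, so one may let $\sigma\to0$ in the Mellin integral over the complement of the kernel. Thus in this case $T^{(2)}_\hol(X_\Ga,\tau,\ph)$ is the $\dim\ph$-th power of the $L^2$ torsion as defined in \cite{Lo} and \cite{D1}.

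\section{The heat kernel and its trace}

\subsection{A splitting of the Dolbeault complex}

For $\mu$ in $\La$ plus the root lattice let $\tau(\mu)$ be the virtual representation of $K$ with character
$$
\frac{\sum_{w\in W_K}\sgn(w)e^{w\mu}}{e^\rho\prod_{\delta\in\Phi_c^+}(1-e^{-\delta})}.
$$
It is zero or, up to sign, irreducible, and $\tau(\La)=\tau$. For $\al\in\Phi_n^+$ define
$$
\eta_\al=\sum_{\al\in I\subset\Phi_n^+}(-1)^{|I|+1}\tau(\La+\langle I\rangle).
$$
We also put
$$
Q=\frac{\prod_{\delta\in\Phi_n^+}(1-e^{\delta})}{e^\rho\prod_{\delta\in\Phi_c^+}(1-e^{-\delta})},\qquad
Q_\beta=\frac{Q}{1-e^\beta}\quad(\beta\in\Phi_n^+).
$$

\begin{proposition}\label{split}
We have $\eta_\tau=\sum_{\al\in\Phi_n^+}\eta_\al$ and
\begin{equation}\label{char}
\tr\eta_\al=\sum_{w\in W_K}\sgn(w)\,e^{w(\La+\al)}\,Q_{w\al}.
\end{equation}
\end{proposition}

\prf The character of $\wedge^q\p_+$ is $W_K$-invariant, so
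\begin{equation}\label{klimyk}
\wedge^q\p_+\otimes\tau=\sum_{|I|=q}\tau(\La+\langle I\rangle).
\end{equation}
Each $I$ occurs in exactly $|I|$ of the $\eta_\al$, which gives the first claim. The second follows from $\sum_{I\ni\al}(-1)^{|I|+1}e^{\langle I\rangle}=e^\al\prod_{\delta\in\Phi_n^+,\,\delta\ne\al}(1-e^\delta)$. \qed

\begin{lemma}\label{two}
Let $\beta_1,\beta_2\in\Phi_n^+$ be strongly orthogonal. Then $\tr\eta_\al(k)=0$ for all $k\in T$ with $e^{\beta_1}(k)=e^{\beta_2}(k)=1$.
\end{lemma}

\prf By density we may assume that all roots $\delta$ with $e^\delta(k)=1$ lie in the plane spanned by $\beta_1,\beta_2$. They form a system of type $A_1\times A_1$ or $B_2$. In the first case the numerator of each $Q_\beta$ vanishes at $k$ and the denominator does not. In the second case the additional roots are $\pm(\beta_1+\beta_2)/2$, which are noncompact, and $\pm(\beta_1-\beta_2)/2$, which are compact. Along a generic ray through $k$ the numerator then vanishes to order at least two and the denominator to order one. Now use (\ref{char}) and continuity. \qed

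\subsection{Computation of orbital integrals}\label{orb}

Every element of $\Ga$ is semisimple, hence conjugate to some $\ga=e^ak$ with $a\in\p_0$, $k\in K$ and ${\rm Ad}(k)a=a$. Put $l_\ga=|a|$. Bismut's formula (\cite{Bis}, Theorem 6.1.1; see also \cite{Sh1}, section 4) states
\begin{equation}\label{bismut}
\OO_\ga(\eta,t)=\frac{e^{-t|\La|^2-l_\ga^2/4t}}{(4\pi t)^{\dim\g_\ga/2}}\int_{i\kk_{\ga,0}}j_\ga(H)\,\tr\eta(ke^H)\,e^{-|H|^2/4t}\,dH .
\end{equation}
Here $j_\ga$ is the invariant analytic function with $j_\ga(0)>0$ and
$$
j_\ga(H)^2=\frac1{|\det(1-\ga|\g/\g_\ga)|}\cdot
\frac{\det\big(\frac{\sinh(\ad H/2)}{\ad H/2}\big|\kk_\ga\big)}{\det\big(\frac{\sinh(\ad H/2)}{\ad H/2}\big|\p_\ga\big)}\cdot
\frac{\det(1-ke^H|\kk_a/\kk_\ga)}{\det(1-ke^H|\p_a/\p_\ga)} .
$$

For $\beta\in\Phi_n^+$ let $T_\beta\subset T$ be the kernel of $e^\beta$. Choose $X_\beta\in\p_0\cap(\g_\beta+\g_{-\beta})$ of norm $|\beta^\vee|$. We say that $\ga$ has {\bf split rank one} if it is conjugate to
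\begin{equation}\label{form}
\exp(xX_\beta)\,k\qquad\text{with }\beta\in\Phi_n^+,\ x>0,\ k\in T_\beta .
\end{equation}
Let $\E(\Ga)$ be the set of conjugacy classes of such elements in $\Ga$.

\begin{lemma}\label{vanish}
If $\ga$ is neither elliptic nor of split rank one, then $\OO_\ga(\eta_\al,t)=0$.
\end{lemma}

\prf Let $\bb_0$ be a Cartan subalgebra of $\kk_{\ga,0}$. Since $K$ is connected, we may assume that $k$ and $\exp\bb_0$ lie in $T$. Let $\rr$ be the common centralizer of $k$ and $\bb$ in $\g$. It contains $\tf$ and $a\ne0$.

Suppose $\rr$ does not have two strongly orthogonal roots in $\Phi_n^+$. A maximal abelian subspace of $\rr_0\cap\p_0$ is spanned by the $X_\delta$ for a strongly orthogonal set of noncompact roots, so $\rr_0$ has real rank one. The centralizer of $a$ in $\rr\cap\kk$ is the centralizer of $\bb$ in $\kk_\ga$, which is $\bb$. So the centralizer of $a$ in $\rr$ is $\bb+\C a$. This is therefore a Cartan subalgebra, and $\bb$ is a hyperplane in $\tf$. All roots of $\rr$ vanish on $\bb$, so they are $\pm\beta$ for a single $\beta\in\Phi_n^+$. After conjugation by $T$ the element $\ga$ has the form (\ref{form}), which was excluded.

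So Lemma \ref{two} applies and $\tr\eta_\al$ vanishes on $k\exp\bb_0$. By analyticity and invariance the integrand in (\ref{bismut}) is zero. \qed

We treat the two remaining cases together, using the following notation.
$$
\begin{array}{l|cccc}
 & \hat\ga & \bb & Q_* & \varepsilon\\ \hline
\ga=k\in T & k & \tf & Q & +1\\
\ga=\exp(xX_\beta)k & \exp(-x\beta^\vee)k & \ker\beta & Q_\beta & -1
\end{array}
$$
In the second case a Cayley transform in the $SL_2(\C)$ of $\beta$ fixes $T_\beta$ and carries $\ga$ to $\hat\ga\in T_\C$. This gives the description of $\hat\ga$ in the introduction. We have $l_\ga=2x/|\beta|$, and since $B(\zeta,\cdot)=4\rho_n$ on $\tf$,
\begin{equation}\label{jac}
J_\ga:=|\det(\hat\ga|\p_+)|^2=e^{-4x\rho_n(\beta^\vee)}=e^{-l_\ga/|\beta|}.
\end{equation}

In both cases $\bb$ is a Cartan subalgebra of $\kk_\ga$, and the roots of $\g_\ga$ correspond to the set $\Phi_\ga$ of all $\delta\in\Phi$ with $e^\delta(\hat\ga)=1$. In the second case these are orthogonal to $\beta$. Let $\varpi=\varpi_\ga$ be the product of the $r$ roots in $\Phi_\ga\cap\Phi^+$, and let $\partial_\ga=\partial(\varpi)$ be the corresponding differential operator, so that $\partial_\ga e^\mu=\varpi(\mu)e^\mu$. Write $\varpi=\varpi_c\varpi_n$ according to whether a root occurs in $\kk_\ga$ or in $\p_\ga$, and let $r=r_c+r_n$ be the degrees. Put
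$$
\omega_\ga=(-2\pi)^{-r_n}\frac{\partial(\varpi)\varpi}{\partial(\varpi_c)\varpi_c},\qquad
\ind(\ga)=\frac{\omega_\ga v_\ga}{l_\ga}\quad\text{for }[\ga]\in\E(\Ga).
$$
The number $\omega_\ga$ is the Gauss-Bonnet density of the non-Euclidean factor of $G_\ga/K_\ga$. This explains the description of $\ind(\ga)$ in the introduction (compare \cite{MS1}, \cite{Sh1}), which the proofs do not use.

Let $D=e^\rho\prod_{\delta\in\Phi^+}(1-e^{-\delta})$ be the Weyl denominator, and let $D'$ be its value at $\hat\ga$ with the vanishing factors omitted. Then
$$
\partial_\ga D(\hat\ga)=D'\cdot\partial(\varpi)\varpi\ne0,\qquad |D'|^2=|\det(1-\ga|\g/\g_\ga)| .
$$

\begin{lemma}\label{sign}
We have $\varepsilon D(\hat\ga)Q_*(k)\ge0$ whenever the denominator of $Q_*(k)$ is nonzero.
\end{lemma}

\prf In the first case the product is $\prod_{\delta\in\Phi_n^+}|1-e^\delta(k)|^2$.

In the second case put $y=e^x>1$. The quotient $e^\rho(\hat\ga)/e^\rho(k)$ is positive, and $\beta$ contributes $1-y^2<0$. Any other $\delta\in\Phi_n^+$ contributes $(1-y^p\bar u)(1-u)$, where $u=e^\delta(k)$ and $p=\langle\delta,\beta^\vee\rangle\in\{0,1,2\}$. For $p=0$ this is $\ge0$. For $p=2$ the root $2\beta-\delta\ne\delta$ contributes the complex conjugate.

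Compact roots orthogonal to $\beta$ contribute $1$. If a compact root $\kappa$ is not orthogonal to $\beta$, then $\langle\kappa,\beta^\vee\rangle=\pm1$, as one sees by evaluating $s_\beta\kappa$ on $\zeta$. So these roots are the $\pm(\delta-\beta)$ with $p=1$. The positive one of the pair contributes $(1-\bar u/y)/(1-\bar u)$ or $(1-yu)/(1-u)$. Together with the factor of $\delta$ this gives $|1-yu|^2/y$ or $|1-yu|^2$. \qed

Let $g_t(y)=e^{-y^2/4t}/\sqrt{4\pi t}$, and let $G_t$ be the analogous Gaussian of mass one on $i\bb_0$.

\begin{lemma}\label{reduce}
For $H\in\bb$ put $F(H)=\tr\eta(ke^H)/Q_*(ke^H)$. Then
$$
\OO_\ga(\eta,t)=\frac{\varepsilon\,\omega_\ga\,e^{-t|\La|^2}}{\partial_\ga D(\hat\ga)}\;g_t(l_\ga)\int_{i\bb_0}F\cdot(-1)^r\partial_\ga G_t\;dH ,
$$
where the factor $g_t(l_\ga)$ is omitted in the elliptic case.
\end{lemma}

\prf We claim that on $\bb$
\begin{equation}\label{jq}
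j_\ga(H)\,Q_*(ke^H)=\frac{\varepsilon(-1)^{r_n}}{D'}\,\frac{\varpi_n(H)}{\varpi_c(H)} .
\end{equation}
For a space $U$ on which $k$ and $\bb$ act, write $[U]$ for the determinant of $1-ke^H$ on the sum of the weight spaces of nonzero $\bb$-weight. Then
$$
j_\ga^2=\pm\frac1{|D'|^2}\,\frac{\varpi_n^2}{\varpi_c^2}\,\frac{[\kk_a]}{[\p_a]},\qquad Q_*(ke^H)^2=\pm\frac{[\p]}{[\kk]} .
$$
The map $\ad a$ is an isomorphism $\kk/\kk_a\to\p/\p_a$ which commutes with $k$ and $\bb$. So $j_\ga Q_*\varpi_c/\varpi_n$ is a constant $C$ with $|CD'|=1$.

Now let $H$ tend to zero through generic points of $\bb_0$. There $\varpi_n(H)^2$ has the sign $(-1)^{r_n}$, and
$$
\frac{D(\hat\ga e^H)\,Q_*(ke^H)}{\varpi_n(H)^2}=\frac{D(\hat\ga e^H)}{\varpi(H)}\,\frac{C}{j_\ga(H)}\ \longrightarrow\ \frac{CD'}{j_\ga(0)} .
$$
Lemma \ref{sign}, applied to $\ga e^H$, gives $CD'=\varepsilon(-1)^{r_n}$. This proves (\ref{jq}).

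By Weyl's integration formula the integral of an invariant function over $i\kk_{\ga,0}$ equals its integral over $i\bb_0$ against $(2\pi)^{r_c}\varpi_c^2/\partial(\varpi_c)\varpi_c$. The constant is found by testing on a Gaussian. Insert this and (\ref{jq}) into (\ref{bismut}). Finally $\varpi$ is harmonic, so $(2t)^{-r}\varpi G_t=(-1)^r\partial_\ga G_t$. \qed

For $\ga$ as in (\ref{form}) we now define
\begin{equation}\label{L}
L(\ga,\tau)=\frac{\partial_\ga\big(\sum_{w\in W_K}\sgn(w)e^{w\La}\big)(\hat\ga)}{\partial_\ga D(\hat\ga)},\qquad
L_\al(\ga)=\sum_{\substack{w\in W_K\\ w\al=\beta}}\frac{\sgn(w)\varpi_\ga(w\La)e^{w\La}(k)}{\partial_\ga D(\hat\ga)} .
\end{equation}
If $w\al=\beta$, then $e^{w\La}(\hat\ga)=e^{w\La}(k)e^{-d_\al l_\ga}$. So $L(\ga,\tau)=\sum_\al L_\al(\ga)e^{-d_\al l_\ga}$, as stated in the introduction.

\subsection{The sum over the conjugacy classes}

Let $\chi(\mu)\in{\bf Z}$ be the Euler characteristic of the Dolbeault complex of $X_\Ga$ with coefficients in $\tau(\mu)\otimes\ph$. For fixed $\al$ and $j\in{\bf Z}$ write
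$$
\chi_j=\chi(\La+j\al),\qquad b_j=d_\al+j|\al| .
$$

\begin{theorem}\label{heat}
The series $\Psi_\al(y)=\sum_{j\ge1}\chi_je^{-b_jy}$, ${\rm Re}\,y>0$, extends meromorphically to $\C$ with poles on the imaginary axis only. For ${\rm Re}\,y<0$ it equals $-\sum_{j\le0}\chi_je^{-b_jy}$. We have
$$
e^{td_\al^2}\,\tr^{(2)}e^{-t\lap_{\eta_\al}}=\int_{\R+i0}\Psi_\al(y)\,g_t(y)\,dy
$$
and
$$
e^{td_\al^2}\big(\tr-\tr^{(2)}\big)e^{-t\lap_{\eta_\al}}=-\sum_{[\ga]\in\E(\Ga)}\ind(\ga)\,\tr\ph(\ga)\,L_\al(\ga)\,l_\ga\,g_t(l_\ga).
$$
\end{theorem}

\prf Let $\ga$ be as in (\ref{form}). On $T_\beta$ only the terms of (\ref{char}) with $w\al=\beta$ survive, so $F(H)=\sum_{w\al=\beta}\sgn(w)e^{w\La}(ke^H)$. The restriction of such a $w\La$ to $\bb$ has square norm $|\La|^2-d_\al^2$. Integrating by parts in Lemma \ref{reduce} we get
$$
\OO_\ga(\eta_\al,t)=-\omega_\ga L_\al(\ga)\,e^{-td_\al^2}g_t(l_\ga).
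$$
In particular $L_\al(\ga)$ depends only on the conjugacy class. Together with Lemma \ref{vanish} this proves the last formula.

Next apply (\ref{TF}) to $\wedge^*\p_+\otimes\tau(\mu)$. By the McKean-Singer argument the left side is $\chi(\mu)e^{t(|\mu|^2-|\La|^2)}$. The nonelliptic terms vanish, because $ke^H$ fixes the $\p_+$-component of $a$. For an elliptic class with representative $k\in T$ we have $F=\sum_w\sgn(w)e^{w\mu}(ke^H)$. Hence
\begin{equation}\label{euler}
\chi(\mu)=\sum_{[\ga]\ {\rm elliptic}}\frac{\omega_\ga v_\ga\tr\ph(\ga)}{\partial_\ga D(k)}\sum_{w\in W_K}\sgn(w)\,\varpi_\ga(w\mu)\,e^{w\mu}(k).
\end{equation}
Each $k$ has finite order, so $\chi_j$ is a quasi-polynomial in $j$. This gives the assertions about $\Psi_\al$.

Finally let $\ga$ be elliptic and $\eta=\eta_\al$. Then $F=\sum_w\sgn(w)F_w$ with
$$
F_w(H)=\frac{e^{w(\La+\al)}}{1-e^{w\al}}(ke^H).
$$
This has a pole on $i\tf_0$ only if $e^{w\al}(k)=1$, and then $w\al$ divides $\varpi$. So $F_w\,\partial_\ga G_t$ is regular there. Write $H=H'-y\,w\al/|\al|$ with $H'\perp w\al$. Move $y$ to a line slightly above the real axis and integrate by parts. For ${\rm Re}\,y>0$ we have
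$$
\partial_\ga F_w(H)=e^{w\La(H')}\sum_{j\ge1}\varpi(w(\La+j\al))\,e^{w(\La+j\al)}(k)\,e^{-b_jy}.
$$
The integral over $H'$ gives $e^{t(|\La|^2-d_\al^2)}$. Sum over $w$ and $[\ga]$ and compare with (\ref{euler}). \qed

If $\Ga$ is torsion free, then (\ref{euler}) reduces to Hirzebruch's proportionality formula
\begin{equation}\label{prop}
\chi(\mu)=C_X\dim\ph\,\vol(X_\Ga)\prod_{\delta\in\Phi^+}\langle\mu,\delta\rangle,\qquad C_X\ne0 .
\end{equation}

\section{The Selberg zeta function of a root}

Fix $\al\in\Phi_n^+$. For $u\gg0$ define the {\bf local factor}
$$
P_\al(u)={\det}^{(2)}(\lap_{\eta_\al}+u^2-d_\al^2).
$$

\begin{proposition}\label{local}
The function $P_\al$ extends meromorphically to $\C$. Its divisor is
$$
\sum_{j\ge1}\chi_j\,[-b_j]-\sum_{j\le0}\chi_j\,[b_j].
$$
\end{proposition}

\prf Write the distribution $\Psi_\al(y+i0)$ on $\R$ as the sum of its restriction to $|y|>1$ and a distribution $\Psi_0$ of compact support. We use
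\begin{equation}\label{laplace}
\int_0^\infty g_t(y)e^{-u^2t}\,\frac{dt}t=\frac{e^{-u|y|}}{|y|}.
\end{equation}
With $E(u)=\int_1^\infty e^{-uy}\,dy/y$, the first part contributes
$$
-\sum_{j\ge1}\chi_jE(u+b_j)+\sum_{j\le0}\chi_jE(u-b_j)
$$
to $\log P_\al(u)$. The function $e^{-E(u)}$ is entire, and its only zero is a simple one at $u=0$. The tails of the two series converge uniformly on any given compact set. So the first part gives a meromorphic function with the asserted divisor.

The Fourier transform $\hat\Psi_0$ is entire and of polynomial growth on $\R$. The normalized Mellin transform of the second part is $\frac1{2\pi}\int_\R\hat\Psi_0(\nu)(u^2+\nu^2)^{-z}d\nu$. After $N\gg0$ differentiations in $u$ this converges near $z=0$. So the $N$-th derivative of the contribution to $\log P_\al(u)$ is a constant times
$$
\int_\R\hat\Psi_0(\nu)\big((u+i\nu)^{-N}+(u-i\nu)^{-N}\big)\,d\nu .
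$$
Deforming a bounded piece of the contour, separately for each summand, one sees that this extends to an entire function of $u$. \qed

For ${\rm Re}\,u\gg0$ define the {\bf Selberg zeta function of $\al$} by
$$
Z_\al(u)=\exp\Big(\sum_{[\ga]\in\E(\Ga)}\ind(\ga)\,\tr\ph(\ga)\,L_\al(\ga)\,e^{-ul_\ga}\Big).
$$
Let $m_\al$ be the virtual dimension of the generalized kernel of $\lap_{\eta_\al}$.

\begin{theorem}\label{selberg}
The series converges absolutely for ${\rm Re}\,u\gg0$, and
$$
P_\al(u)Z_\al(u)=\det(\lap_{\eta_\al}+u^2-d_\al^2).
$$
Thus $Z_\al$ is meromorphic on $\C$ and $P_\al Z_\al$ is even. The order of $Z_\al$ at $u=|d_\al|$ is
$$
o_\al=\begin{cases}m_\al+\chi(\La)&\text{if }n_\al>0,\\ 2m_\al+\chi(\La)&\text{if }n_\al=0,\\ m_\al&\text{if }n_\al<0.\end{cases}
$$
\end{theorem}

\prf For $u\gg0$ integrate the last formula of Theorem \ref{heat} against $-e^{-u^2t}dt/t$. By (\ref{bound}) the sum and the integral converge absolutely. The left side becomes the logarithm of $\det/\det^{(2)}$, and by (\ref{laplace}) the right side becomes $\log Z_\al(u)$. By Proposition \ref{local} the order of $P_\al$ at $|d_\al|$ is $-\chi(\La)$ if $d_\al\ge0$, and zero otherwise. \qed

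\section{Modules without harmonic forms}\label{modules}

The $\eta_\al$ contain $K$-types which cancel in (\ref{klimyk}). So the invertibility of the Dolbeault Laplacians does not directly say anything about the $m_\al$. In this section we find the relations which it does imply.

By a module we mean a $(\g,K)$-module of finite length. Pulling back to a finite cover, we may assume here that $G_\C$ is simply connected. For a module $V$ put
$$
C^q(V)=(V\otimes\wedge^q\p_+\otimes V_\tau)^K,\qquad e_\al(V)=\dim(V\otimes\eta_\al)^K .
$$
Let $e(V)=\sum(-1)^q\dim C^q(V)$, and let $N$ act on $C^q(V)$ by $q$. Proposition \ref{split} says that $\sum_\al e_\al(V)=-\tr(N|C(V))$.

We say that $V$ has {\bf parameter} $\mu$ if its dual has infinitesimal character $\mu$. Then an element $z$ of the center $Z(\g)$ of $U(\g)$ acts on $V$ by a scalar $\hat z(\mu)$. The $\hat z$ are exactly the $W$-invariant polynomials, and $\hat\lap(\mu)=|\La|^2-\langle\mu,\mu\rangle$.

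\subsection{Infinitesimal characters}

\begin{lemma}\label{support}
If $V$ has parameter $\mu$ and $e_\al(V)\ne0$, then $\mu\in W(\La+\C\al)$.
\end{lemma}

\prf Let $U$ be the dual of $V$. Let $\mathcal N$ be the formal sum of the Weyl numerators $\sum_w\sgn(w)e^{w(\nu+\rho_c)}$ over the highest weights $\nu$ of the $K$-types of $U$, with multiplicity. Up to sign, $e_\al(V)$ is the coefficient of $e^{\La+\al/2}$ in
$$
\mathcal M=\mathcal N\prod_{\delta\in\Phi_n^+,\ \delta\ne\al}(e^{\delta/2}-e^{-\delta/2}).
$$
Choose a positive system in which $\al$ is simple, and let $\uu$ be the sum of the root spaces of its other roots. This is the nilradical of a parabolic subalgebra whose Levi factor has center $\ker\al$, and $\uu\cap\kk$ is the nilradical of a Borel subalgebra of $\kk$.

Apply Kostant's theorem \cite{Kos} for $\uu\cap\kk$ and the Hochschild-Serre spectral sequence for $\uu\cap\kk\subset\uu$. It follows that $H^*(\uu,U)$ has finite dimensional $\tf$-weight spaces and virtual character $\pm e^{-\rho(\uu)}\mathcal M$. So $\La+\al/2-\rho(\uu)$ is a weight of $H^*(\uu,U)$. By the theorem of Casselman and Osborne \cite{CO}, every such weight agrees on $\ker\al$ with $w\mu-\rho(\uu)$ for some $w\in W$. \qed

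Call a module {\bf induced} if it is of the form ${\rm Ind}_{MAN}^G(\xi\otimes e^\nu\otimes1)$, where the parabolic subgroup is proper and $\xi$ has finite length and an infinitesimal character. Let $\pi(\mu,\Sigma)$ be the discrete series representation, or limit of discrete series, attached to a positive system $\Sigma\supset\Phi_c^+$ and a $\Sigma$-dominant integral weight $\mu$. Let $V(\mu,\Sigma)$ be its dual. We need three standard facts (\cite{Kn}, Chapters VIII, IX, XII and XIV).

\begin{enumerate}
\item[(F1)] In the Grothendieck group every irreducible module is an integer combination of induced modules and modules $V(\mu,\Sigma)$, all with the same infinitesimal character (Langlands, Knapp-Zuckerman).
\item[(F2)] The highest weight $\nu$ of any $K$-type of $\pi(\mu,\Sigma)$ satisfies $\nu+\rho_c=\mu+\rho_n(\Sigma)+S$, where $S$ is a sum of roots in $\Sigma$. If $\mu$ is orthogonal to no compact root, then $S=0$ occurs with multiplicity one.
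\item[(F3)] If $\delta$ is a noncompact simple root of $\Sigma$ with $\langle\mu,\delta\rangle=0$, then $\pi(\mu,\Sigma)+\pi(\mu,s_\delta\Sigma)$ has the character of an induced module (the Hecht-Schmid identity).
\end{enumerate}

Let $\Phi_0=\{\delta\in\Phi_n^+: n_\delta=0\}$. No compact root is orthogonal to $\La$, so neither the sum nor the difference of two elements of $\Phi_0$ is a root. Hence these elements are mutually orthogonal. Their reflections generate the stabilizer $W_\La$ of $\La$. If $\La$ is dominant for $\Sigma$, then each of them is, up to sign, simple in $\Sigma$. Any two such $\Sigma$ are joined by a sequence of these reflections.

\begin{lemma}\label{limits}
Let $V=V(\mu,\Sigma)$ with $|\mu|=|\La|$. If $\mu\ne\La$, then $C(V)=0$ and all $e_\al(V)$ vanish. If $\mu=\La$, then $e(V)=\pm1$.
\end{lemma}

\prf Suppose $\pm\tau(\La+\langle I\rangle)$ is a $K$-type of $\pi(\mu,\Sigma)$. By (F2) there is $w\in W_K$ with
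$$
w(\La+\langle I\rangle-\rho_n)=\mu+\rho_n(\Sigma)+S .
$$
We have $w(\langle I\rangle-\rho_n)=\rho_n(\Sigma)-S'$ for a sum $S'$ of roots in $\Sigma$. So $w\La=\mu+S+S'$. Since $\mu$ is dominant and $|\mu|=|\La|$, it follows that $S=S'=0$. Then $w=1$, $\mu=\La$ and $I=\Phi_n^+\cap\Sigma$. Conversely, for $\mu=\La$ this $K$-type occurs once. Now use (\ref{klimyk}) and the definition of $\eta_\al$. \qed

\subsection{A $\partial\db$-lemma}

The graded algebra $\A=(U(\g)\otimes{\rm End}(\wedge^*\p_+))^K$ acts on $C(V)$, functorially in $V$. The diagonal embedding of $\kk$ maps the center of $U(\kk)$ onto a central subalgebra $Z_K$ of $\A$. Each element of $Z_K$ acts on $C(V)$ by a scalar which depends on $\tau$ but not on $V$.

Choose root vectors with $B(E_\delta,E_{-\delta})=1$. Let $\varepsilon_\delta$ be exterior multiplication by $E_\delta$ and let $\iota_\delta$ be the dual contraction. The elements
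$$
\db=\sum_{\delta\in\Phi_n^+}E_{-\delta}\otimes\varepsilon_\delta,\qquad
\vartheta=-2\sum_{\delta\in\Phi_n^+}E_\delta\otimes\iota_\delta
$$
of $\A$ have square zero. By the formula of Okamoto-Ozeki and Parthasarathy (\cite{OO}, \cite{MS2} Lemma 1.1) the bracket $[\db,\vartheta]$ lies in $-\Omega+Z_K$, so it is central, and it acts on $C(V)$ as $\lap$.

The next proof adapts the Koszul complex argument of Huang and Pand\v{z}i\'c \cite{HP}.

\begin{lemma}\label{ddbar}
Let $R\in\A$ have degree zero and commute with $\db$ and $\vartheta$. Then $R=c+[\db,[\vartheta,b]]$ with $c\in Z_K$ and $b\in\A$ of degree zero.
\end{lemma}

\prf Filter $\A$ by the order in $U(\g)$. Identify the Clifford algebra ${\rm End}(\wedge^*\p_+)$ with $\wedge^*\p$ by Chevalley's map. Then
$$
{\rm gr}\,\A=(S\kk\otimes{\mathcal K}_+\otimes{\mathcal K}_-)^K,\qquad{\mathcal K}_\pm=S\p_\pm\otimes\wedge^*\p_\pm .
$$
The brackets with $\db$ and $\vartheta$ raise the order by one. They induce nonzero multiples $\delta_-$ and $\delta_+$ of the Koszul differentials of ${\mathcal K}_-$ and ${\mathcal K}_+$.

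Let ${\mathcal K}^j_\pm$ be the part of total degree $j$. The element $\zeta$ acts on it by $\pm j$, so
$$
{\rm gr}\,\A=(S\kk)^K\oplus\bigoplus_{j>0}(S\kk\otimes{\mathcal K}^j_+\otimes{\mathcal K}^j_-)^K .
$$
For $j>0$ both Koszul complexes have $K$-equivariant contracting homotopies $h_\pm$, and $h_-$ anticommutes with $\delta_+$. So an element $x$ of the second summand which is killed by $\delta_+$ and $\delta_-$ satisfies
$$
x=\delta_-h_-\delta_+h_+x=-\delta_-\delta_+h_-h_+x .
$$
The first summand consists of the symbols of $Z_K$. Hence there are $c$ and $b$ such that $R-c-[\db,[\vartheta,b]]$ has lower order than $R$. This element again commutes with $\db$ and $\vartheta$, because $[\db,\vartheta]$ is central. Induction on the order finishes the proof. \qed

The second half of the following proof is the usual computation of the variation of torsion under a change of metric, as in \cite{BGS}.

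\begin{lemma}\label{anomaly}
Let $z\in Z(\g)$ with $\hat z(\La)=0$, and let $\epsilon$ be a formal variable. There is $Y\in\A[[\epsilon]]$ of degree zero such that for every module $V$ with a parameter $\mu$
$$
\big(\hat\lap(\mu)+\epsilon\hat z(\mu)\big)\,\tr(Y|C(V))=\hat z(\mu)\sum_\al e_\al(V).
$$
\end{lemma}

\prf We first construct $g\in1+\epsilon\A[[\epsilon]]$ of degree zero and $c\in\epsilon Z_K[[\epsilon]]$ such that $h=g\vartheta g^{-1}$ satisfies
\begin{equation}\label{deform}
[\db,h]=[\db,\vartheta]+\epsilon z+c .
\end{equation}
With $g=1$ and $c=0$ this holds modulo $\epsilon$. Suppose that the left side exceeds the right side by $\epsilon^nR$ modulo $\epsilon^{n+1}$, where $n\ge1$. The left side commutes with $\db$ and $h$, since these have square zero, and the right side is central. So $R$ commutes with $\db$ and $\vartheta$. By Lemma \ref{ddbar} we can write $R=c'+[\db,[\vartheta,b]]$. Replace $g$ by $(1+\epsilon^nb)g$ and $c$ by $c+\epsilon^nc'$. This changes $h$ by $-\epsilon^n[\vartheta,b]$ modulo $\epsilon^{n+1}$, so now (\ref{deform}) holds modulo $\epsilon^{n+1}$. In the limit we get (\ref{deform}).

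Take the trace of (\ref{deform}) on $C(V(\La,\Sigma))$. The trace of a supercommutator is zero and $\hat z(\La)=0$. So Lemma \ref{limits} shows that $c$ acts by zero on this space, hence on every $C(V)$. Thus $[\db,h]$ acts on $C(V)$ by $\hat\lap(\mu)+\epsilon\hat z(\mu)$.

Let $Y=\frac{dg}{d\epsilon}g^{-1}$, so that $\frac{dh}{d\epsilon}=[Y,h]$. Using $[N,\db]=\db$ we get on $C(V)$
$$
\hat z(\mu)\tr N=\tr\big(N[\db,[Y,h]]\big)=\tr\big(\db\,[Y,h]\big)=-\tr\big([\db,h]\,Y\big).
$$
This is the claim. \qed

\subsection{The cancellation}

Let $z\in Z(\g)$ with $\hat z(\La)=0$. On the line $\La+\C\al$ the polynomial $\hat z$ is invariant under $s_\al$. So on this line $\hat z=p_\al(\hat\lap)$ for a polynomial $p_\al$ with $p_\al(0)=0$. Put $v_\al(z)=p_\al'(0)$. Then $v_\al$ is a linear form with $v_\al(\lap)=1$. If $\partial_\al$ denotes the derivative in the direction $\al$, then
\begin{equation}\label{v}
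v_\al(z)=-\frac{\partial_\al\hat z(\La)}{2\langle\La,\al\rangle}\quad(n_\al\ne0),\qquad
v_\al(z)=-\frac{\partial_\al^2\hat z(\La)}{2|\al|^2}\quad(n_\al=0).
\end{equation}

\begin{lemma}\label{roots}
If $\al\ne\beta$ and $v_\al=v_\beta$, then $|n_\al|=|n_\beta|\ne0$.
\end{lemma}

\prf By interpolation and averaging, the $2$-jet at $\La$ of any $W_\La$-invariant polynomial is the $2$-jet of a $W$-invariant one. If $\al\in\Phi_0$, use the jet of $\langle\al,\cdot\rangle^2$. By (\ref{v}) it gives $v_\al(z)\ne0$ and $v_\beta(z)=0$ for all $\beta\ne\al$. So neither $\al$ nor $\beta$ lies in $\Phi_0$.

Let a bar denote the projection onto the orthogonal complement of $\Phi_0$. The jets of the $W_\La$-invariant affine functions vanishing at $\La$ give
$$
\overline{\al^\vee}/n_\al=\overline{\beta^\vee}/n_\beta .
$$
This vector is nonzero, since its inner product with $\La$ is $1$. Hence $\al$ and $\beta$ lie in the same simple factor, and $|\overline{\al^\vee}|^2/|\overline{\beta^\vee}|^2=(n_\al/n_\beta)^2$ is the square of a rational number.

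Put $r_\al=\sum_{\delta\in\Phi_0}\langle\al,\delta^\vee\rangle$, a sum of nonnegative integers. The root $(\prod_{\delta\in\Phi_0}s_\delta)\al$ takes the value $1-r_\al$ on $\zeta$, so $r_\al\le2$. Further $\bar\al(\zeta)=1-r_\al/2$. So $r_\al=2$ if and only if $r_\beta=2$. We have
$$
4|\overline{\al^\vee}|^2=k_\al|\al^\vee|^2,\qquad k_\al=4-\sum_{\delta\in\Phi_0}\langle\al,\delta^\vee\rangle\langle\delta,\al^\vee\rangle\ge1 .
$$
If $\al$ is long, or if there is only one root length, then $k_\al=4-r_\al$. If $\al$ is short, then $4-2r_\al\le k_\al\le4-r_\al$ and $|\al^\vee|^2$ is twice as large. So, in a unit which depends only on the simple factor, $|\overline{\al^\vee}|^2$ lies in $\{3,4,6,8\}$ if $r_\al\le1$ and in $\{2,4\}$ if $r_\al=2$. In neither set is the quotient of two different members a rational square. Therefore $n_\al^2=n_\beta^2$. \qed

\begin{theorem}\label{cancel}
Let $V$ be a module on which $\lap$ is nilpotent, and assume $C(V)=0$. Then $e_\al(V)=0$ whenever $n_\al=0$, and for every $n>0$
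$$
\sum_{|n_\al|=n}e_\al(V)=0 .
$$
\end{theorem}

\prf Choose $z$ with $\hat z(\La)=0$ on which the different forms $v_\al$ take different nonzero values. Let $Y$ be as in Lemma \ref{anomaly}. For any module $U$ put
$$
\Theta(U)=\tr(Y|C(U))-\sum_\al e_\al(U)\,\frac{v_\al(z)}{1+\epsilon v_\al(z)}\ \in\C[[\epsilon]].
$$
This is additive in exact sequences.

First let $U$ be induced and killed by $\lap$. Varying the character of $A$ gives a family $U_\nu$ with parameters $\mu_\nu$. In the compact picture the underlying $K$-module is constant, and each element of $\A$ acts on $C(U_\nu)$ polynomially in $\nu$. The polynomial $x=\hat\lap(\mu_\nu)$ is not constant. Where $x\ne0$, the complex $C(U_\nu)$ is exact, so $e(U)=0$. At the same points Lemmas \ref{anomaly} and \ref{support} give
$$
\tr(Y|C(U_\nu))=\sum_\al e_\al(U)\,\frac{p_\al(x)/x}{1+\epsilon\,p_\al(x)/x}.
$$
Now let $\nu$ tend to the value belonging to $U$, coefficient by coefficient in $\epsilon$. Then $x\to0$ and we obtain $\Theta(U)=0$.

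Next let $U=V(\mu,\Sigma)$ be killed by $\lap$. If $\mu\ne\La$, then $\Theta(U)=e(U)=0$ by Lemma \ref{limits}. Let $\mu=\La$. By (F3) and the previous step, both $\Theta(U)$ and $e(U)=\pm1$ change sign when $\Sigma$ is reflected in a root of $\Phi_0$. So the quotient $\Theta_0=\Theta(U)/e(U)$ does not depend on $\Sigma$.

By (F1) we conclude that $\Theta(U)=\Theta_0\,e(U)$ for every module $U$ on which $\lap$ is nilpotent. For $U=V$ this says
$$
\sum_\al e_\al(V)\,\frac{v_\al(z)}{1+\epsilon v_\al(z)}=0 .
$$
This is an identity of rational functions of $\epsilon$. Taking residues we see that the sum of the $e_\al(V)$ over all $\al$ with a given form $v_\al$ vanishes. Lemma \ref{roots} gives the claim. \qed

The single terms need not vanish, even for unitary $V$. Let $G=Sp(4,\R)$ with $\Phi_n^+=\{2e_1,e_1+e_2,2e_2\}$, and let $\La=(1,0)$. Let $V$ be dual to the holomorphic representation of weight one, whose $K$-types are $(1+2a,1+2b)$ with $a\ge b\ge0$. The $K$-types of $\wedge^*\p_+\otimes\tau$ are $(-1,-1)$, $(1,-1)$, $(2,0)$ and $(2,2)$, so $C(V)=0$. But $e_{2e_1}(V)=-1$ and $e_{e_1+e_2}(V)=1$. These two roots have the same $n_\al$ and different $d_\al$. This is why we use $J_\ga^s$ and not $e^{-sl_\ga}$ in the zeta function.

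\section{The zeta function of the holomorphic torsion}

Let $Z$ and $Z^L$ be defined as in the introduction. If $L_\al(\ga)\ne0$, then $J_\ga=e^{-l_\ga/|\al|}$ by (\ref{jac}) and (\ref{L}). Hence
\begin{equation}\label{product}
Z(s)=\prod_{\al\in\Phi_n^+}Z_\al\Big(|d_\al|+\frac s{|\al|}\Big),\qquad
Z^L(s)=\prod_{\al\in\Phi_n^+}Z_\al\Big(d_\al+\frac s{|\al|}\Big).
\end{equation}
With the orders $o_\al$ of Theorem \ref{selberg} put
$$
n_0=\sum_\al o_\al,\qquad
c=\prod_{n_\al\ne0}|n_\al|^{o_\al}\prod_{n_\al=0}|\al|^{-o_\al},\qquad
\kappa(s)=\prod_{n_\al<0}\frac{P_\al(-d_\al-s/|\al|)}{P_\al(d_\al+s/|\al|)} .
$$
The number $c^2$ is rational. If $\Ga$ is torsion free, then $c$ itself is rational, because $o_\al$ is even for $n_\al=0$ by (\ref{prop}). In this case $\kappa$ depends only on $X$, $\tau$ and $\dim\ph\cdot\vol(X_\Ga)$.

In the situation of \cite{D1} these constants are given by refined Hodge numbers. Call $I\subset\Phi_n^+$ {\bf extremal} if its complement $I'$ satisfies $|\rho-\langle I'\rangle|=|\rho|$. By \cite{Kos} one has $|\rho-\langle I'\rangle|<|\rho|$ for all other $I$, and $\wedge^q\p_+$ is the multiplicity free sum of the irreducible representations $\tau(\rho+\langle I\rangle)$ with $I$ extremal and $|I|=q$. Let $h_I$ be the dimension of the space of $\ph$-valued harmonic $(0,q)$-forms of this $K$-type.

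\begin{proposition}
If $\tau$ is trivial and $\ph$ is unitary, then
$$
n_0=\sum_{I\ {\rm extremal}}(-1)^{|I|}\,|I'|\,h_I,\qquad
c=\prod_{I\ {\rm extremal}}\Big(\prod_{\al\in I'}\langle\rho,\al^\vee\rangle\Big)^{(-1)^{|I|}h_I}.
$$
\end{proposition}

\prf Here $\lap=-\Omega$. Let $\eta=\pm\tau(\rho+\langle I\rangle)$ be irreducible. Its sections are the forms of top degree in the Dolbeault complex with coefficients in $\eta\otimes(\det\p_+)^{-1}$. The Laplacian of this complex is $-\Omega+|\rho-\langle I'\rangle|^2-|\rho|^2$, and it is semipositive. So $\lap_\eta$ has no kernel unless $I$ is extremal. Summing over extremal sets we get $m_\al=\sum_{I\ni\al}(-1)^{|I|+1}h_I$ and $\chi(\rho)=\sum_I(-1)^{|I|}h_I$. Therefore $o_\al=\sum_{I\not\ni\al}(-1)^{|I|}h_I$. \qed

We can now prove the main result.

\begin{theorem}\label{main}
Let $\Ga$ be a uniform lattice in $G$, let $\tau$ be an irreducible representation of $K$, and let $\ph$ be a finite dimensional representation of $\Ga$.
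\begin{enumerate}
\item[(a)] The series defining $Z(s)$ and $Z^L(s)$ converge absolutely for ${\rm Re}\,s\gg0$, and both functions extend meromorphically to $\C$.
\item[(b)] At $s=0$ we have
$$
Z(s)=c\,\frac{T_\hol(X_\Ga,\tau,\ph)}{T^{(2)}_\hol(X_\Ga,\tau,\ph)}\,s^{n_0}\,(1+O(s)),\qquad
Z^L(s)=\pm\kappa(s)Z(s)\,(1+O(s)),
$$
where the sign is $\prod_{n_\al<0}(-1)^{o_\al}$.
\item[(c)] Assume that all $\lap_q$ are invertible. For unitary $\ph$ this means $H^{0,*}(X_\Ga,\tau\otimes\ph)=0$. Then $Z$ is holomorphic and nonzero at $s=0$, and
$$
Z(0)=\frac{T_\hol(X_\Ga,\tau,\ph)}{T^{(2)}_\hol(X_\Ga,\tau,\ph)} .
$$
If moreover $\Ga$ is torsion free, then $\kappa$ and $Z^L$ are also holomorphic and nonzero at $s=0$.
\end{enumerate}
\end{theorem}

\prf Part (a) follows from (\ref{product}) and Theorem \ref{selberg}.

For (b), Proposition \ref{split} and Theorem \ref{selberg} give
$$
\frac{\det(\lap_{\eta_\tau}+\sigma)}{\det^{(2)}(\lap_{\eta_\tau}+\sigma)}=\prod_\al Z_\al\big(\sqrt{d_\al^2+\sigma}\big).
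$$
Write $Z_\al(|d_\al|+y)=A_\al y^{o_\al}(1+O(y))$. As $\sigma\downarrow0$, the difference $\sqrt{d_\al^2+\sigma}-|d_\al|$ is asymptotic to $\sigma/2|d_\al|$ if $d_\al\ne0$, and it equals $\sqrt\sigma$ otherwise. Comparing leading coefficients we get
$$
\frac{T_\hol(X_\Ga,\tau,\ph)}{T^{(2)}_\hol(X_\Ga,\tau,\ph)}=\prod_\al A_\al\prod_{d_\al\ne0}(2|d_\al|)^{-o_\al}.
$$
By (\ref{product}) the leading term of $Z(s)$ is $\prod_\al A_\al(s/|\al|)^{o_\al}$. Since $2|d_\al|/|\al|=|n_\al|$, the first formula follows. For $d_\al<0$ the evenness of $P_\al Z_\al$ gives
$$
Z_\al(d_\al+y)=\frac{P_\al(-d_\al-y)}{P_\al(d_\al+y)}\,Z_\al(|d_\al|-y),
$$
and this implies the second formula.

For (c), consider the $K$-finite functions in $C^\infty(\Ga\backslash G,\ph)$ which are killed by a power of $\lap$. They form a $(\g,K)$-module, which is admissible because the eigenvalues of each $\lap_\eta$ have finite algebraic multiplicity. Let $V$ be the submodule generated by the isotypic components dual to the finitely many $K$-types in the $\eta_\al$. It is finitely generated and admissible, hence of finite length, and $e_\al(V)=m_\al$.

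By assumption $C(V)=0$ and $\chi(\La)=0$. So Theorems \ref{selberg} and \ref{cancel} give $o_\al=0$ for $n_\al=0$, and $\sum_{|n_\al|=n}o_\al=0$ for every $n>0$. Therefore $n_0=0$ and $c=1$.

Finally, by Proposition \ref{local} the order of $\kappa$ at zero is $\sum_{n_\al<0}(\chi(\La)-\chi(s_\al\La))$. If $\Ga$ is torsion free, then (\ref{prop}) gives $\chi(s_\al\La)=-\chi(\La)=0$. \qed

\end{document}
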